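\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vla}{\mathscr L}
\newcommand{\va}{\mathscr V}
\newcommand{\ueva}{\mathbb V(\vla)}
\newcommand{\LL}{\mathsf L}
\newcommand{\NN}{\mathsf N}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\mf}{\mathfrak}
\newcommand{\vac}{|0\rangle}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cf}[1]{\langle #1\rangle}
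\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Coinvariants with unmarked fixed points]{Vertex Lie algebras and equivariant coinvariants\\ with unmarked fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on a curve and on a vertex algebra $\va$ generated by a vertex Lie algebra $\vla$. Modules placed at marked points then have `little' coinvariants, defined by $\vla$, and `big' coinvariants, defined by $\va$. Vicedo and Young proved that the two agree for a cyclic group acting on the Riemann sphere if the origin is marked, and showed by example that they can differ if it is not.

We compute the kernel of the map from little to big coinvariants for every finite group acting generically freely on a reduced projective Gorenstein curve, with no condition on the fixed points. The map is bijective for all vertex algebras and modules exactly when the local holomorphic Lefschetz numbers of the unmarked points vanish. Among nodal curves this singles out the admissible covers. On an irreducible curve, one unmarked smooth fixed point has the effect of replacing every module by its abelianization.
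\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

Many vertex algebras $\va$, including those of affine, Heisenberg and Virasoro type, are generated by a vertex Lie algebra $\vla$ in the sense of \cite{Kac,Primc}. Suppose that a finite group $\Gamma$ acts on the pair $\vla\subset\va$ and on a projective curve $X$. Mark finitely many orbits, place modules $M_1,\dots,M_N$ at them, and let $U$ be the complement of the marked points. The equivariant sections of $\vla$ over $U$ form a `little' Lie algebra $\LL^\Gamma_U(\vla)$, and those of $\va$ form a `big' one, $\LL^\Gamma_U(\va)$. Both act on $M=\bigotimes_i M_i$, and there is a surjection between the spaces of coinvariants,
\begin{equation}\label{comp}
M\big/\LL^\Gamma_U(\vla)\longrightarrow M\big/\LL^\Gamma_U(\va).
\end{equation}
The left side is the one used in computations, while the right side is functorial in the vertex algebra. It is therefore useful to know when they agree.

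Vicedo and Young \cite{VY} studied this question for a cyclic group rotating the Riemann sphere, with $\va$ the universal envelope $\ueva$. Their main result, \cite[Theorem 6.2]{VY}, is that \eqref{comp} is bijective provided the origin carries a module. In \cite[Example 6.3]{VY} they exhibit a non-zero element of the kernel when it does not.

\bigskip

Here we determine the kernel in general. We allow $X$ to be any reduced projective Gorenstein curve and $\Gamma$ any finite group acting generically freely. The marked points are only required to be smooth and to meet every component.

The answer involves the following numbers. Let $g\neq1$ fix a point $q$. Write $\cO_q$ for the local ring and $\tO_q$ for its normalization. If $g$ preserves a branch $\nu$ at $q$, let $\zeta_\nu(g)$ be its eigenvalue on the cotangent line of that branch. Then
\begin{equation}\label{lef}
\ell_q(g):=\sum_{\nu:\,g\nu=\nu}\frac1{1-\zeta_\nu(g)}-\tr\big(g\,\big|\,\tO_q/\cO_q\big)
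\end{equation}
is the contribution of $q$ to the holomorphic Lefschetz formula for $\cO_X$, cf.\ \cite{BFQ}. Theorem \ref{thm: main} and Corollaries \ref{cor: criterion} and \ref{cor: collapse} say the following.

\begin{thm*}\leavevmode
\begin{enumerate}[(a)]
\item The kernel of \eqref{comp} is the image of $\sum_q\NN_qM$. The sum is over the unmarked points with non-trivial stabilizer, and $\NN_q$ is an explicit space of modes of $\vla$ with poles on the orbit of $q$, defined in \S\ref{sec: local}.
\item The map \eqref{comp} is bijective for all $\vla\subset\va$ and all modules if and only if $\ell_q(g)=0$ for every $q\in U$ and every $g\ne1$ fixing $q$.
\item Suppose that $X/\Gamma$ is irreducible and that some smooth point of $U$ has non-trivial stabilizer. Then
\[
\left.\bigotimes_{i=1}^NM_i\right/\LL^\Gamma_U(\va)\;\cong\;\left.\bigotimes_{i=1}^NM_i^{\ab}\right/\LL^\Gamma_U(\vla),
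\]
where $M_i^\ab$ is the largest quotient of $M_i$ on which the fields commute.
\end{enumerate}
\end{thm*}

Part (c) settles the case left open in \cite{VY}; see Corollary \ref{cor: cyclotomic}. For instance, if the origin is unmarked and $\Gamma\neq\{1\}$, then the big cyclotomic coinvariants of the affine, Heisenberg and Virasoro examples of \cite{VY} vanish for \emph{all} modules.

For a nodal curve, the condition in (b) says that the smooth fixed points are marked and the nodes are balanced, which are the conditions defining an admissible cover. It also holds for every Gorenstein curve when $\Gamma=\{1\}$, and at certain fixed points worse than nodes.

\bigskip

The reason for these results can be described briefly. The one-point function of a composite state $A_{(n)}B$ is a Laurent coefficient, along the diagonal, of the two-point function of $A$ and $B$. The two-point function has poles on the graphs of all elements of $\Gamma$. Above a fixed point these graphs meet the diagonal, so the Laurent coefficients may acquire poles. At a smooth fixed point this is avoided only if the operator product is non-singular. At a singular point the new poles have a single coefficient, which we compute as a local Lefschetz trace. An induction on depth then shows that all the resulting conditions follow from those for quadratic states.

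\bigskip

Some special cases are known. For $\Gamma=\{1\}$ on smooth curves see \cite[Theorem 9.3.3 and Remark 9.3.10]{FB}, and the computation of the chiral homology of chiral envelopes in \cite[\S4.8]{BD}. Frenkel and Szczesny \cite{FS} treat twisted Heisenberg and affine algebras on smooth curves with all fixed points marked. They also explain that one then has a chiral algebra on $U/\Gamma$. In view of \cite{BD}, we claim no novelty for smooth curves with a free action on $U$.

On nodal curves, untwisted big coinvariants are constructed and related to the classical ones in \cite{DGT1,DGT2}. Gibney and Krashen \cite{GK} describe the untwisted conditions at regular points, log points and nodes by inserting modules. Twisted little coinvariants of affine algebras on nodal covers are studied in \cite{Dam,HK}. The survey \cite{Dam26} notes the lack of a general vertex algebra counterpart; twisted Ward identities on balanced covers have since been used in \cite{Xu}. Commutative vertex algebras on orbicurves are treated in \cite{Sz}, and Lefschetz numbers occur as anomalies, in a different setting, in \cite{Per}. As far as we know, the kernel of \eqref{comp} at unmarked fixed points and the criterion (b) are new.

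We borrow two techniques. The construction of correlation functions from the strong residue theorem follows \cite{TUY,FB}, and the treatment of modules is that of Li \cite{Li06,Li11}.

\bigskip

The Lie algebras are set up in \S\ref{sec: lie}, and modules and correlation functions in \S\ref{sec: mod}. In \S\ref{sec: mr} we deduce the main results from two local propositions. The longer arguments are collected in \S\ref{sec: proofs}.

\section{Curves and `little' and `big' Lie algebras}\label{sec: lie}

\subsection{Vertex algebras generated by vertex Lie algebras}
We work over $\C$. Throughout, $\va=\bigoplus_{d\in\Z}\va_d$ is a graded vertex algebra with vacuum $\vac$ and translation operator $\D$, so that $\deg A_{(n)}B=\deg A+\deg B-n-1$. The finite group $\Gamma$ acts on $\va$ by automorphisms preserving the degree. States are taken to be homogeneous.

We fix a graded $\Gamma$-stable subspace $\vla\subset\va$ which contains $\vac$, is closed under $\D$ and the non-negative products, and generates $\va$. The basic example is the universal envelope $\va=\ueva$ of a vertex Lie algebra, whose distinguished central element is identified with $\vac$ \cite[\S3.2]{VY}.

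The \emph{depth} filtration is $F_n:=\Span\{a^1_{(-1)}\cdots a^n_{(-1)}\vac: a^i\in\vla\}$, $n\ge1$. The commutator and iterate formulas give, by induction,
\begin{equation}\label{depth}
(F_i)_{(r)}F_j\subset F_{i+j}\quad(r\in\Z),\qquad (F_i)_{(k)}F_j\subset F_{i+j-1}\quad(k\geq0).
\end{equation}
Thus $F_1=\vla$ and $\bigcup_nF_n=\va$.

\subsection{Curves and connections}
Let $X$ be a reduced projective curve, and $\omega$ its dualizing sheaf. The sections of $\omega$ near $q$ are the rational $1$-forms $w$ such that $\res_q(fw)=0$ for all $f\in\cO_q$, where $\res_q$ is the sum of the residues on the branches. We assume that $X$ is Gorenstein, that is, that $\omega$ is a line bundle. See \cite[Ch.~IV]{Serre} and \cite[Ch.~VIII]{AK} for these notions.

Let $\Gamma$ act on $X$ generically freely, so that no $g\neq1$ is the identity on a component. It acts on sections by $gf:=(g^{-1})^*f$, and $\Gamma_q$ denotes the stabilizer of $q$. Let $S$ be a finite $\Gamma$-stable set of smooth points meeting every component. Then $U:=X\setminus S$ is affine. For $k\in\Z$ and $p\in S$ put
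\[
\A_U^k:=H^0(U,\omega^k),\qquad \A_p^k:=\C((t))\,dt^k,
\]
where $t$ is a coordinate at $p$ on which the cyclic group $\Gamma_p$ acts by scalars. Serre duality gives the \emph{strong residue theorem}: the subspace $\A^d_U\subset\bigoplus_{p\in S}\A_p^d$ is exactly the annihilator of $\A_U^{1-d}$ under $\sum_{p\in S}\res_p$.

As a substitute for a global coordinate, we fix a $\Gamma$-invariant connection $\nabla:\omega\to\omega^2$ on $U$ such that $\nabla w$ vanishes at the singular points for every $w$.

Such a connection always exists. A line bundle on an affine scheme admits some connection. At a singular point $q$, the form $df$ vanishes as a section of $\omega$ for every $f\in\cO_q$, because a generator of $\omega$ has a pole on the normalization. Hence $(\nabla w/w)(q)$ does not depend on the generator $w$. Subtract from $\nabla$ a section of $\omega$ with these values, and average over $\Gamma$.

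The connection extends the differential $d$ to a derivation $\nabla$ of degree one of the algebras $\A_U=\bigoplus_k\A_U^k$ and $\A_p=\bigoplus_k\A_p^k$. For a section $\Phi(x,y)$ of $\omega^d\boxtimes\omega^{d'}$, formal or not, we define its expansion along the diagonal by
\[
\Ex\Phi:=\big(e^{\epsilon\nabla_x}\Phi\big)\big|_{x=y}.
\]
This map is multiplicative and satisfies $\Ex\nabla_x=\partial_\epsilon\Ex$. Since $\Ex(f(x)-f(y))=\epsilon\,df+O(\epsilon^2)$, it extends to sections with a pole on the diagonal, and then yields Laurent series in $\epsilon$. If $\nabla dt=0$, it is the usual expansion in $\epsilon=x-y$.

\subsection{Local and global Lie algebras}
For $E=\vla$ or $\va$, and $\bullet=U$ or $p$, let
\[
\LL_\bullet(E):=\Big(\bigoplus_dE_d\otimes\A_\bullet^{1-d}\Big)\Big/\Span\big\{\D A\otimes f+A\otimes\nabla f: f\in\A_\bullet^{-\deg A}\big\},
\]
with the bracket
\[
[A\otimes f,B\otimes f']=\sum_{k\geq0}\frac1{k!}\,A_{(k)}B\otimes(\nabla^kf)f'.
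\]
This is the degree zero part of the Lie algebra attached to $E$ and $(\A_\bullet,\nabla)$ in \cite[Remark 2.7d]{Kac}. The local Lie algebras are the invariants $\LL_p(E)^{\Gamma_p}$, and the global ones are $\LL^\Gamma_U(E):=\LL_U(E)^\Gamma$.

\begin{exmp}
If $\vla$ is the affine vertex Lie algebra of $\mf g$, then $\LL_U^\Gamma(\vla)$ is a central extension of $(\mf g\otimes\cO(U))^\Gamma$. The central elements $\vac\otimes f$ will act as zero, by the residue theorem. So the little coinvariants do not involve $\nabla$, and they are the usual coinvariants of twisted current algebras, as in \cite{Dam,HK}.
\end{exmp}

\section{Modules and equivariant coinvariants}\label{sec: mod}

\subsection{Modules at a marked point}
Let $p\in S$ and $T=|\Gamma_p|$. A \emph{field of degree $d$} on a vector space $W$ is an element of $\Hom(W,W((t)))\,dt^d$. Both $\nabla$ and $\Gamma_p$ act on fields, through the variable $t$. Two fields $\phi,\psi$ are \emph{local} if $(x^T-y^T)^K[\phi(x),\psi(y)]=0$ for some $K$. In that case $H:=(x^T-y^T)^K\phi(x)\psi(y)$ takes values in $W[[x,y]][x^{-1},y^{-1}]$, and we define fields $\phi_{(n)}\psi$ by
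\begin{equation}\label{prod}
\mathcal Y(\phi,\epsilon)\psi=\sum_{n\in\Z}\phi_{(n)}\psi\,\epsilon^{-n-1}:=\frac{\Ex H}{\Ex(x^T-y^T)^K}.
\end{equation}

A \emph{$\va$-module at $p$} is a vector space $W$ with a degree-preserving linear map $Y_W$ from $\va$ to pairwise local fields on $W$, such that
\[
Y_W(\vac)=\id,\qquad Y_W(A_{(n)}B)=Y_W(A)_{(n)}Y_W(B),\qquad Y_W(gA)=gY_W(A)\quad(g\in\Gamma_p).
\]
It follows that $Y_W(\D A)=\nabla Y_W(A)$.

A module over the Lie algebra $\LL_p(\vla)^{\Gamma_p}$ is \emph{smooth} if, for each $a\in\vla$, each vector is killed by $\sum_{g\in\Gamma_p}g(a\otimes f)$ whenever $f$ vanishes to high enough order. Its \emph{level} is the scalar by which $\vac\otimes dt/t$ acts.

\begin{prop}\label{prop: modules}\leavevmode
\begin{enumerate}[(a)]
\item If $W$ is a $\va$-module at $p$, then $A\otimes f\mapsto\frac1T\res_p fY_W(A)$ restricts to a representation of $\LL_p(\va)^{\Gamma_p}$.
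\item Every smooth $\LL_p(\vla)^{\Gamma_p}$-module of level $1/T$ comes in this way from a unique $\ueva$-module at $p$.
\end{enumerate}
\end{prop}
\begin{proof} See \S\ref{pf: modules}. \end{proof}

Statements of this kind are known for the quasi-modules and $\phi$-coordinated quasi-modules of \cite{Li06,Li11}; see \cite{CLTW}. When $\nabla dt=0$, the map in (b) is the map $Y_M$ (for $T=1$) or $Y_W$ of \cite{VY}. Indeed, they agree on $\vla$, and the identities of \cite[Proposition 3.9]{VY} imply \eqref{prod}.

Let $W'\subset W$ be spanned by the coefficients of all $Y_W(a_{(k)}b)w$ with $a,b\in\vla$, $k\geq0$ and $w\in W$. The \emph{abelianization} of $W$ is $W^\ab:=W/W'$.

\begin{lem}\label{lem: ab}
$W^\ab$ is a $\va$-module at $p$, on which $A_{(k)}B$ acts as zero for all $A,B\in\va$ and $k\geq0$.
\end{lem}
\begin{proof}
By Proposition \ref{prop: modules}(a), the commutator of two modes of $\vla$ maps $W$ into $W'$. So the fields of $\vla$ preserve $W'$ and commute on the quotient. Both properties pass to the products \eqref{prod}, hence to all of $\va$. For commuting fields one may take $K=0$ in \eqref{prod}, so their non-negative products vanish.
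\end{proof}

\subsection{Coinvariants and correlation functions}
Choose representatives $p_1,\dots,p_N$ of the orbits in $S$ and a $\va$-module $M_i$ at each $p_i$, and put $M=\bigotimes_iM_i$. For $p=gp_i$ let $Y_p(A):=gY_{M_i}(g^{-1}A)$, acting on the $i$-th factor. This does not depend on the choice of $g$. For a rational section $f$ of $\omega^{1-\deg A}$, set
\[
A[f]:=\sum_{p\in S}\res_pfY_p(A).
\]
The Lie algebra $\LL^\Gamma_U(\va)$ acts on $M$ through its expansions at the $p_i$. It is spanned by the elements $\sum_{g\in\Gamma}g(A\otimes f)$, and such an element acts as $A[f]$. The spaces in \eqref{comp} are therefore
\[
M\big/\LL_U^\Gamma(E)=M\big/\Span\big\{A[f]m: A\in E,\ f\in\A_U^{1-\deg A},\ m\in M\big\}.
\]

Fix a linear functional $\varphi$ on $M$. If the series $\varphi(Y_p(A)m)$, $p\in S$, are the expansions of one rational section of $\omega^{\deg A}$, we denote that section by $\cf A_m$. It satisfies $\cf{gA}_m=g\cf A_m$ and $\cf{\D A}_m=\nabla\cf A_m$. We call $A$ \emph{regular} if $\cf A_m$ exists and is regular on $U$ for every $m$. By the strong residue theorem,
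\begin{equation}\label{regular}
\varphi\text{ factors through }M/\LL^\Gamma_U(E)\iff\text{every state in $E$ is regular.}
\end{equation}

\begin{prop}\label{prop: two}
Let $A,B$ be regular states and $m\in M$. There is a rational section $\cf{A,B}_m$ of $\omega^{\deg A}\boxtimes\omega^{\deg B}$ on $U\times U$, regular away from the graphs of the elements of $\Gamma$, with the following properties.
\begin{enumerate}[(a)]
\item The rational sections $\cf{A_{(n)}B}_m$ exist, and $\Ex\cf{A,B}_m=\sum_n\cf{A_{(n)}B}_m\,\epsilon^{-n-1}$.
\item $(g\otimes1)\cf{A,B}_m=\cf{gA,B}_m$ for $g\in\Gamma$.
\item If $\cf A_{m'}$ vanishes at $q\in U$ for all $m'$, then $\cf{A,B}_m(q,y)=0$ for $y\notin\Gamma q$. The same holds for $B$ and the second variable.
\end{enumerate}
\end{prop}
\begin{proof} See \S\ref{pf: two}. \end{proof}

\section{Main results}\label{sec: mr}

\subsection{Local data at an unmarked point}\label{sec: local}
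Let $q\in U$ be singular, and let $\chi_q$ be the character by which $\Gamma_q$ acts on the fibre of $\omega$ at $q$. Using the Lefschetz numbers \eqref{lef}, define a linear map $\Lambda_q:\va\to\va$ by
\[
\Lambda_qA:=\sum_{1\neq g\in\Gamma_q}\ell_q(g)\,\chi_q(g)^{1-\deg A}\,gA.
\]

Suppose that $q$ is a node, with branches $+$ and $-$. Let $\Gamma_q^0\subset\Gamma_q$ be the subgroup preserving each branch. The characters $\zeta_\pm$ of $\Gamma^0_q$ are faithful, so there are unique generators $g_\pm$ with $\zeta_\pm(g_\pm)=\exp(2\pi i/|\Gamma_q^0|)$. Put $h_q:=g_+g_-$. At all other singular points put $h_q:=1$.

For graded $\Gamma$-stable subspaces $E,E'\subset\va$ and any $q\in U$, define
\[
\mf r_q(E,E'):=\begin{cases}
0&\text{if }\Gamma_q=\{1\},\\[1mm]
\sum_{k\geq0}E_{(k)}E'&\text{if $\Gamma_q\neq\{1\}$ and $q$ is smooth},\\[1mm]
(\Lambda_qE)_{(0)}E'+\sum_{k\geq0}\big((1-h_q)E\big)_{(k)}E'&\text{if $\Gamma_q\neq\{1\}$ and $q$ is singular.}
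\end{cases}
\]
We abbreviate $\mf r_q:=\mf r_q(\vla,\vla)$. This is a subspace of $\vla$, and it depends only on the vertex Lie algebra structure.

Finally, let $\NN_q$ be the span of the operators $r[f]$, where $r\in\mf r_q$ and $f$ is a rational section of $\omega^{1-\deg r}$ which is regular on $U\setminus\{q\}$. If $q$ is smooth, $f$ may have any pole at $q$. If $q$ is singular, the pole must be simple, in the sense that $\mf m_qf$ is regular at $q$, where $\mf m_q$ is the maximal ideal.

Given $\varphi$, we say that a regular state $A$ is \emph{null at $q$} if, for all $m$, the section $\cf A_m$ vanishes near $q$ (for $q$ smooth) or vanishes at $q$ (for $q$ singular). A subspace is called regular, or null, if its states are. The main theorem rests on the next two propositions.

\begin{prop}\label{prop: anomaly}
Let $E,E'\subset\va$ be graded $\Gamma$-stable subspaces such that $E$, $E'$ and all $E_{(k)}E'$, $k\geq0$, are regular. Let $q\in U$. Then the sections $\cf{A_{(n)}B}_m$, for $A\in E$, $B\in E'$, $n\in\Z$ and $m\in M$, are all regular at $q$ if and only if $\mf r_q(E,E')$ is null at $q$.
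\end{prop}
\begin{proof} See \S\ref{pf: anomaly}. \end{proof}

\begin{prop}\label{prop: depth}
If $F_n$ is regular and $\mf r_q$ is null at $q$, then $\mf r_q(\vla,F_n)$ is null at $q$.
\end{prop}
\begin{proof} See \S\ref{pf: depth}. \end{proof}

\subsection{Comparison of big and little coinvariants}

\begin{thm}\label{thm: main}
For all $X,\Gamma,S$ and $\vla\subset\va$ as in \S\ref{sec: lie}, and all modules $M_1,\dots,M_N$,
\[
\LL^\Gamma_U(\va)\,M=\LL^\Gamma_U(\vla)\,M+\sum_{q\in U,\ \Gamma_q\neq\{1\}}\NN_q\,M.
\]
\end{thm}
\begin{proof}
We show that the two sides are killed by the same functionals. Both contain $\LL_U^\Gamma(\vla)M$, so by \eqref{regular} we need only consider $\varphi$ for which $\vla$ is regular. For $r[f]\in\NN_q$ the residue theorem gives
\[
\varphi(r[f]m)=-\res_qf\cf r_m.
\]
As $U$ is affine, every allowed principal part at $q$ is that of some $f$. Hence $\varphi$ kills $\NN_qM$ if and only if $\mf r_q$ is null at $q$. It remains to prove that $\va$ is regular if and only if $\mf r_q$ is null at $q$ for every $q\in U$.

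The `only if' part is Proposition \ref{prop: anomaly} with $E=E'=\vla$. For the converse, assume inductively that $F_n$ is regular. By \eqref{depth}, Proposition \ref{prop: anomaly} applies to $E=\vla$ and $E'=F_n$. By Proposition \ref{prop: depth} its condition holds at every $q$. So $a_{(-1)}B$ is regular for all $a\in\vla$ and $B\in F_n$, and these states span $F_{n+1}$.
\end{proof}

\begin{cor}\label{cor: criterion}
Fix $X$, $\Gamma$, $S$ and $\nabla$. If $\ell_q(g)=0$ for all $q\in U$ and $1\neq g\in\Gamma_q$, then \eqref{comp} is bijective for all $\vla\subset\va$ and all modules. Otherwise there is a vertex Lie algebra whose big coinvariants vanish for all modules, but whose little coinvariants do not.
\end{cor}
\begin{proof}
At a smooth point $\ell_q(g)$ is never zero. At a node,
\begin{equation}\label{nodelef}
\ell_q(g)=\frac{1-\zeta_+(g)\zeta_-(g)}{(1-\zeta_+(g))(1-\zeta_-(g))}\quad(g\in\Gamma^0_q),\qquad \ell_q(g)=1\quad(g\notin\Gamma_q^0).
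\end{equation}
So if all the Lefschetz numbers vanish, then $U$ has no smooth point with non-trivial stabilizer, and $\Lambda_q=0$ and $h_q=1$ at every singular point. Hence every $\mf r_q$ is zero, and Theorem \ref{thm: main} applies.

Suppose instead that some $\ell_q(g)\neq0$. Let $\vla$ be the Heisenberg vertex Lie algebra with generators $a_u$ of degree $1$ and $a_u^*$ of degree $0$, indexed by $u\in\Gamma$ and permuted by left translation. Its only non-zero products of generators are $(a_u)_{(0)}a^*_u=-(a_u^*)_{(0)}a_u=\vac$. Take $\va=\ueva$. Then $\vac\in\mf r_q$: this is clear if $q$ is smooth, and otherwise $(\Lambda_qa_1)_{(0)}a_g^*=\ell_q(g)\vac$. Since $\cf\vac_m$ is the constant $\varphi(m)$, the big coinvariants vanish.

The little local Lie algebras at the $p_i$, with their centres identified, form the Heisenberg algebra of a space $\mathcal H$ of Laurent series. By the residue theorem, $\LL_U^\Gamma(\vla)$ acts through an isotropic subspace $\mathcal H_U$. The series vanishing to order $n$ form an isotropic subspace $\mathcal H_n$, and $\mathcal H_n\cap\mathcal H_U=0$ for large $n$. The Fock module $M$ induced from $\mathcal H_n$ is a tensor product of smooth modules. By the Poincar\'e--Birkhoff--Witt theorem it is free over the symmetric algebra of $\mathcal H_U$, so its little coinvariants are non-zero.
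\end{proof}

\begin{exmp}
Let $X$ be nodal. By \eqref{nodelef}, the criterion holds exactly when $S$ contains all smooth points with non-trivial stabilizer, and the stabilizer of each node preserves the branches and acts on them by inverse characters. In particular, on an admissible cover with marked ramification points, the twisted affine coinvariants of \cite{Dam,HK} equal the coinvariants of the full affine vertex algebra.

For a non-nodal example, take the tacnode $v^2=u^4$ with the involution $(u,v)\mapsto(-u,-v)$. The involution exchanges the branches and has eigenvalues $1$ and $-1$ on $\tO_q/\cO_q$. Its Lefschetz number is therefore zero.
\end{exmp}

\begin{cor}\label{cor: collapse}
Suppose that $\Gamma$ permutes the components of $X$ transitively, and that some smooth point $q\in U$ has $\Gamma_q\neq\{1\}$. Then
\[
\left.\bigotimes_{i=1}^NM_i\right/\LL^\Gamma_U(\va)\;\cong\;\left.\bigotimes_{i=1}^NM_i^{\ab}\right/\LL^\Gamma_U(\vla).
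\]
This space is zero if the non-negative products generate the unit ideal of $\va$, for example if $\va$ is simple and not commutative.
\end{cor}
\begin{proof}
Let $\vla$ be regular for $\varphi$. By equivariance, $\mf r_q$ is null at $q$ if and only if all $\cf{a_{(k)}b}_m$, with $a,b\in\vla$ and $k\geq0$, vanish on the whole of $U$. This means precisely that $\varphi$ factors through $\bigotimes_iM_i^\ab$, and it implies the conditions at all other points. The isomorphism now follows from Theorem \ref{thm: main}. For the last statement, the states acting as zero on $M_i^\ab$ form an ideal, which contains the non-negative products by Lemma \ref{lem: ab}.
\end{proof}

\subsection{Cyclotomic coinvariants}
We now return to the setting and notation of \cite{VY}. Here $\Gamma$ is the group of $T$-th roots of unity, and smooth modules $M_{z_i}$ are placed at points $z_1,\dots,z_N\in\C^\times$, $N\geq1$, with disjoint orbits. There is no module at infinity. Instead, $\LL^\Gamma_{\bm z}(\vla)$ and $\LL^\Gamma_{\bm z}(\ueva)$ are built from functions vanishing at infinity, with values in complements $\vla^o$ and $\ueva^o$ to $\C\vac\oplus\operatorname{Im}\D$.

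We take these complements graded and $\Gamma$-stable. The negative modes of $\vla^o$ span a Lie algebra whose enveloping algebra is identified with $\ueva$. Let $\varepsilon:\ueva\to\C$ be its augmentation. We take $\ueva^o\subset\ker\varepsilon$, so that one-point functions of states in $\ueva^o$ vanish at infinity, as is used in \cite{VY}.

\begin{cor}\label{cor: cyclotomic}
If $T>1$ and the origin is not marked, then
\[
\left.\bigotimes_{i=1}^NM_{z_i}\right/\LL^\Gamma_{\bm z}(\ueva)\;\cong\;\left.\bigotimes_{i=1}^NM_{z_i}^\ab\right/\LL^\Gamma_{\bm z}(\vla).
\]
In particular the left side is zero whenever $\vac\in\sum_{k\geq0}\vla_{(k)}\vla$.
\end{cor}
\begin{proof}
See \S\ref{pf: cyclotomic}, where we also recover \cite[Theorem 6.2]{VY} from Theorem \ref{thm: main}.
\end{proof}

\section{Proofs}\label{sec: proofs}

\subsection{Proof of Proposition \ref{prop: modules}}\label{pf: modules}
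Let $\phi,\psi$ be local fields and $f\in\A_p^{1-\deg\phi}$. The series $\phi(x)\psi(y)$ and $\psi(y)\phi(x)$ are the two expansions of $H/(x^T-y^T)^K$. Hence $[\res f\phi,\psi]$ is the sum of the residues of $f(x)H/(x^T-y^T)^K$ at the points $x=\zeta y$, $\zeta^T=1$. Each of these is moved to $x=y$ by an element of $\Gamma_p$ acting on $x$. The residue at $x=y$ is the coefficient of $\epsilon^{-1}$ in $\Ex$, because $\Ex$ is the pull-back under the substitution $x=e^{\epsilon\nabla}t$. Therefore
\begin{equation}\label{comm}
[\res f\phi,\psi]=\sum_{g\in\Gamma_p}\sum_{k\geq0}\frac{\nabla^k(gf)}{k!}\,(g\phi)_{(k)}\psi.
\end{equation}
On $\Gamma_p$-invariant elements the sum over $g$ contributes a factor $T$, which gives (a).

For (b), define fields $Y(a)$, $a\in\vla$, by requiring that $\res fY(a)$ be the action of $\sum_gg(a\otimes f)$. Then $Y(\vac)=\id$, $Y(\D a)=\nabla Y(a)$ and $Y(ga)=gY(a)$, and the Lie bracket gives
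\[
[\res fY(a),Y(b)]=\sum_{g\in\Gamma_p}\sum_{k\geq0}\frac{\nabla^k(gf)}{k!}\,Y\big((ga)_{(k)}b\big).
\]
As an operator on $f$, the right side is killed by sufficiently many commutators with $t^T$. So the fields $Y(a)$ are pairwise local. The operators $f\mapsto\nabla^k(gf)$ are linearly independent over $\A_p$, as one sees by applying them to monomials. Comparison with \eqref{comm} therefore gives $Y(a)_{(k)}Y(b)=Y(a_{(k)}b)$ for $k\geq0$.

Let $\mathcal E$ be the space generated by the $Y(a)$ under all the products \eqref{prod}. We check, following Li, that it is a vertex algebra. A product $\phi_{(n)}\psi$ is a finite $\A_p$-linear combination of the fields $(\nabla_x^jH)|_{x=y}$. It is therefore local with every field that is local with $\phi$ and $\psi$, and so $\mathcal E$ consists of pairwise local fields. The definition gives
\[
\mathcal Y(\id,\epsilon)\psi=\psi,\qquad\mathcal Y(\phi,\epsilon)\id=e^{\epsilon\nabla}\phi,\qquad[\nabla,\mathcal Y(\phi,\epsilon)]=\partial_\epsilon\mathcal Y(\phi,\epsilon).
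\]

For the locality axiom take $\phi_1,\phi_2,\phi_3\in\mathcal E$, and put $Q=\prod_{i<j}(x_i^T-x_j^T)^K$ with $K$ large. Apply $e^{\epsilon_1\nabla_{x_1}+\epsilon_2\nabla_{x_2}}$ to $Q\,\phi_1(x_1)\phi_2(x_2)\phi_3(x_3)$ and set all $x_i=t$. Doing this first in $x_2$ gives $\widehat Q\,\mathcal Y(\phi_1,\epsilon_1)\mathcal Y(\phi_2,\epsilon_2)\phi_3$, and doing it first in $x_1$ gives $\widehat Q\,\mathcal Y(\phi_2,\epsilon_2)\mathcal Y(\phi_1,\epsilon_1)\phi_3$. Here $\widehat Q$ is $(\epsilon_1\epsilon_2(\epsilon_1-\epsilon_2))^K$ times a unit of $\A_p[[\epsilon_1,\epsilon_2]]$. The exponent of $x_1^T-x_2^T$ in $Q$, and hence that of $\epsilon_1-\epsilon_2$, may be chosen independently of $\phi_3$. This proves locality.

By the universal property of the envelope \cite[\S5]{Primc}, the homomorphism of vertex Lie algebras $Y:\vla\to\mathcal E$ extends uniquely to a homomorphism of vertex algebras $\ueva\to\mathcal E$. The extension preserves degrees and is $\Gamma_p$-equivariant, because this holds on generators. \qed

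\subsection{Proof of Proposition \ref{prop: two}}\label{pf: two}
Let $d=\deg A$ and $d'=\deg B$. Let $\pi\in\cO(U)^\Gamma$. At each $p_i$, the function $\pi$ is a Laurent series in $t^{|\Gamma_{p_i}|}$. So there is a $K$, independent of $\pi$, such that $(\pi(x)-\pi(y))^K$ kills the commutator of $Y_p(A)(x)$ and $Y_{p'}(B)(y)$ for all $p,p'\in S$. The series
\[
(\pi(x)-\pi(y))^K\,\varphi\big(Y_p(A)(x)\,Y_{p'}(B)(y)\,m\big),\qquad p,p'\in S,
\]
then have poles of bounded order in both variables.

For fixed $p'$, each coefficient in $y$ is the expansion of a section $\sum_j\pi^j\cf A_{m_j}\in\A_U^d$. These sections have bounded poles on $S$, so they span a finite-dimensional space. The family of series thus lies in $\A^d_U\otimes\bigoplus_{p'}\A_{p'}^{d'}$. The same argument applies to the other variable. Hence the family is the expansion of an element $G_\pi\in\A_U^d\otimes\A_U^{d'}$.

Comparing expansions shows that the quotients $G_\pi/(\pi(x)-\pi(y))^K$, for different $\pi$, agree where they are defined. Invariant functions separate orbits, so these quotients glue to a section $\cf{A,B}_m$ on the complement of the graphs.

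For (a), take $\pi$ non-constant on every component, expand at $(p,p)$ and use \eqref{prod}. In (b), both sides have the same expansions. In (c), the sections $\sum_j\pi^j\cf A_{m_j}$ vanish at $q$, so $G_\pi(q,y)=0$; the second variable is treated in the same way. \qed

\subsection{The Cauchy kernel at a singular point}\label{pf: kernel}
Let $q\in U$ be singular. We work with analytic germs and drop the subscript $q$ from $\cO$, $\tO$, $\mf m$, $\chi$, $\Lambda$ and $h$. Choose a coordinate $t$ on each branch, so that $\Gamma_q$ permutes these coordinates up to scalars. Let $J=t\tO$, and let $\tom=\tO\,dt\subset\omega$. The residue pairing makes $\omega/\tom$ dual to $\tO/\cO$. Let $\delta$ be their common dimension.

Choose a generator $\eta$ of $\omega$ with $g\eta=\chi(g)\eta$, and write $\eta=dt/\vartheta$. Then $\mf c:=\vartheta\tO=\tom/\eta$ is a proper ideal of $\cO$. So $\vartheta$ vanishes to some order $c_\nu\geq1$ on each branch $\nu$, and
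\begin{equation}\label{gor}
\sum_\nu c_\nu=\dim\tO/\cO+\dim\cO/\mf c=2\delta.
\end{equation}

If some $c_\nu=1$, then $q$ is a node. Indeed, $\eta$ then has non-zero residue on $\nu$, so there is another branch $\nu'$. The form equal to $dt/t$ on $\nu$, to $-dt/t$ on $\nu'$ and to zero elsewhere lies in $\omega$. It generates $\omega$, as one sees on $\nu$. Hence there are just two branches and $\delta=1$. At a node we normalize $\eta$ to have residue $\pm1$ on the branch $\pm$. Note that $\chi$ is then trivial on $\Gamma_q^0$.

We identify sections of $\omega^k$ with functions by means of $\eta^k$. Then $\nabla$ acts on $\omega^k$ as $\vartheta\partial_t+k\gamma$, where $\gamma\in\mf m$ by our choice of connection. In particular
\begin{equation}\label{nabla}
\nabla\tO\subset J,\qquad\nabla\cO\subset\mf m,\qquad\nabla\mf c\subset\mf c.
\end{equation}
For a meromorphic germ $f$ put $s(f):=\res_qf\eta$, so that $\cO=\{f:s(\cO f)=0\}$. Let
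\[
\cO':=\{f:s(\mf mf)=0\}=\cO+(\vartheta/t)\tO.
\]
An element $f'\in\cO'$ lies in $\cO$ if and only if $s(f')=0$, and $s(ff')=f(q)s(f')$ for $f\in\cO$.

Choose forms $w_1,\dots,w_\delta$ which give a basis of $\omega/\tom$ and involve only negative powers of $t$. Choose $u_1,\dots,u_\delta\in\tO$ giving the dual basis of $\tO/\cO$. Define
\[
P(x,y):=P^0(x,y)-\sum_jw_j(x)u_j(y),\qquad P_g:=(g^{-1}\otimes1)P\quad(g\in\Gamma_q),
\]
where $P^0=dx/(x-y)$ if $x$ and $y$ lie on the same branch, and $P^0=0$ otherwise.

For fixed $y\neq q$, the germ of $P$ in $x$ lies in $\omega$. For fixed $x\neq q$, the germ in $y$ lies in $\cO$. This is because $\res_{y=q}w_i(y)P^0(x,y)=w_i(x)$, so that $P$ pairs to zero with every $w_i(y)$.

\begin{lem}\label{lem: trace}
We have $\Ex P_g\in\cO'((\epsilon))$. The series $\ell(g,\epsilon):=s(\Ex P_g)$ is zero for $g=1$. If $q$ is a node and $g\in\Gamma_q^0$, then
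\[
\ell(g,\epsilon)=\frac1{1-\zeta_+(g)e^{-\epsilon}}-\frac1{1-\zeta_-(g)^{-1}e^{-\epsilon}}.
\]
In all other cases $\ell(g,\epsilon)$ is constant. For every $g\neq1$ we have $\ell(g,0)=\ell_q(g)$.
\end{lem}
\begin{proof}
We begin with the finite sum in $P_g$. For $f\in\cO$, the number $s\big(f\sum_j(\nabla^ng^{-1}w_j)u_j\big)$ is the trace of $f\nabla^ng^{-1}$ on $\omega/\tom=\cO/\mf c$. Modulo $\mf c$, the operator $\nabla$ is multiplication by an element of $\mf m$. So $f\nabla^ng^{-1}$ is nilpotent if $n>0$ or $f\in\mf m$. It follows that the finite sum contributes an element of $\cO'[[\epsilon]]$ to $\Ex P_g$, and that it contributes
\begin{equation}\label{finite}
-\tr(g^{-1}\,|\,\omega/\tom)=-\tr(g\,|\,\tO/\cO)
\end{equation}
to $\ell(g,\epsilon)$.

Now consider $P^0$. Write $\nabla^n(dt)=\lambda_n\eta^n\,dt$. Then
\[
\lambda_0=1,\qquad\lambda_1=\partial_t\vartheta+\gamma,\qquad\lambda_{n+1}=\vartheta\,\partial_t\lambda_n+(n\gamma+\lambda_1)\lambda_n.
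\]
Put $\Theta:=\sum_{n\geq0}\lambda_n\epsilon^{n+1}/(n+1)!$, so that $e^{\epsilon\nabla}t=t+\vartheta\Theta$. The contribution of $P^0$ to $\Ex P_g$ is zero on a branch moved by $g$. On a branch $\nu$ preserved by $g$, with $\zeta=\zeta_\nu(g)$, it is
\begin{equation}\label{kappa}
\Ex\frac{dx}{x-\zeta y}=\frac{\vartheta\,\partial_\epsilon\Theta}{(1-\zeta)t+\vartheta\Theta}.
\end{equation}

Suppose that $q$ is not a node, so that $\vartheta/t\in J$. If $g\neq1$, then $\zeta\neq1$ and \eqref{kappa} is congruent to $(\vartheta/t)/(1-\zeta)$ modulo $\mf c$. It contributes $1/(1-\zeta)$ to $\ell(g,\epsilon)$, which is therefore $\ell_q(g)$.

For $g=1$, put $\mf n:=\mf m+(\vartheta/t)\tO$. Then $\mf n^2\subset\mf m$, so $\cO'=\C+\mf n$ is a ring in which $\mf m$ is an ideal. We have $\lambda_1\in\mf n$, and the recursion gives $\lambda_n\in\mf m$ for $n\geq2$. Hence
\[
\partial_\epsilon\Theta/\Theta\equiv1/\epsilon+\lambda_1/2\pmod{\mf m}.
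\]
By \eqref{gor}, $s(\lambda_1/2)=\frac12\res_q d\vartheta/\vartheta=\delta$. This cancels \eqref{finite}.

Suppose finally that $q$ is a node, so that $\cO'=\tO$ and $s(f)$ is the difference of the values of $f$ on the two branches. On the branch $\pm$, at $t=0$, we have $\vartheta/t=\pm1$ and $\lambda_n=(\pm1)^n$. So \eqref{kappa} is holomorphic there, with value $\pm(1-\zeta_\pm(g)e^{\mp\epsilon})^{-1}$. The term \eqref{finite} is $-1$ if $g\in\Gamma_q^0$ and $+1$ otherwise. Adding these gives the stated values.
\end{proof}

\subsection{Proof of Proposition \ref{prop: anomaly}}\label{pf: anomaly}
Fix $m$ and omit it from the notation. Let $A\in E$ and $B\in E'$, and put $\Phi=\cf{A,B}$ and $d=\deg A$. Near $(q,q)$, the poles of $\Phi$ lie on the graphs of the elements of $\Gamma_q$. By Proposition \ref{prop: two}, the polar part of $(g\otimes1)\Phi$ on the diagonal is
\begin{equation}\label{polar}
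\sum_{k\geq0}\cf{(gA)_{(k)}B}\,\epsilon^{-k-1}.
\end{equation}

\emph{Smooth points.} Let $T=|\Gamma_q|$, and choose a coordinate in which $\Gamma_q$ acts linearly. Then $\Phi=G/(x^T-y^T)^K$ with $G$ holomorphic. The map $\Ex$ identifies $\C[[x,y]]$ with $\C[[t,\epsilon]]$. It sends $x-y$ to $\epsilon$ times a unit, and $dx$ to a unit. So all $\cf{A_{(n)}B}$ are regular at $q$ if and only if $(x-y)^K\Phi\in\C[[x,y]]$, that is, if and only if the diagonal is the only pole of $\Phi$ near $(q,q)$.

For $T=1$ this is automatic. For $T>1$ it says, by \eqref{polar}, that $\cf{(gA)_{(k)}B}$ vanishes near $q$ for all $k\geq0$ and $1\neq g\in\Gamma_q$. Since $gE=E$, this is the assertion. Note that the argument applies to each vector $m$ separately.

\emph{Singular points.} Define $G$ by
\begin{equation}\label{decomp}
\Phi=G+\sum_{g\in\Gamma_q}\sum_{k\geq0}\chi(g)^{k+1-d}\,\frac{(-\nabla_x)^k}{k!}\left[\Big(\frac{\eta(x)}{\eta(y)}\Big)^{d-k-1}P_g\right]\cf{(gA)_{(k)}B}(y).
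\end{equation}
Since $\Ex P=1/\epsilon+O(1)$, the terms labelled by $g$ have the polar part \eqref{polar} after $g\otimes1$ is applied. Distinct graphs have no common component. Hence $G$ has no polar divisor on the square of the normalization, and is holomorphic there.

When either variable is fixed away from $q$, both $\Phi$ and the terms of the sum lie in $\cO$ as functions of the other variable. So $G$ satisfies, in each variable, the $\delta$ linear conditions which define $\cO\subset\tO$. By continuity it does so for all values of the other variable. Modulo the ideal generated by $\mf c$ in the two variables, $G$ therefore lies in $\cO/\mf c\otimes\cO/\mf c$. By \eqref{nabla}, $\Ex G\in\cO[[\epsilon]]$.

Also $\Ex(\eta(x)/\eta(y))\in1+\mf m[[\epsilon]]$. For a regular state $C$, write $o(C):=\cf C(q)$. Applying $\Ex$ to \eqref{decomp} and using Lemma \ref{lem: trace}, we find that $\cf{A_{(n)}B}\in\cO'$ for all $n$, and that
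\begin{equation}\label{anomaly}
\sum_{n}s\cf{A_{(n)}B}\,\epsilon^{-n-1}=\sum_{g\in\Gamma_q}\sum_{k\geq0}\chi(g)^{k+1-d}\,\frac{(-\partial_\epsilon)^k\ell(g,\epsilon)}{k!}\;o\big((gA)_{(k)}B\big).
\end{equation}
Thus all $\cf{A_{(n)}B}$ are regular at $q$ if and only if the right side of \eqref{anomaly} vanishes. If $q$ is not a node, the right side is $o((\Lambda A)_{(0)}B)$, and we are done.

Let $q$ be a node. We may take $A$ to be an eigenvector of $\Gamma^0_q$. With $T=|\Gamma_q^0|$ and $\varpi=e^{2\pi i/T}$, Lemma \ref{lem: trace} gives
\[
\sum_{g\in\Gamma_q^0}\ell(g,\epsilon)\,gA=\sum_{j=1}^{T-1}\frac{(g_+^j-g_-^{-j})A}{1-\varpi^je^{-\epsilon}}=:\Psi(\epsilon)A.
\]
The elements exchanging the branches, if there are any, form a coset of $\Gamma_q^0$ and have $\ell(g,\epsilon)=1$. Their total contribution is zero unless $A$ is $\Gamma_q^0$-invariant.

If $hA=A$, then $\Psi=0$ and the right side of \eqref{anomaly} is again $o((\Lambda A)_{(0)}B)$. If $hA\neq A$, then the term $j=1$ gives the meromorphic function $\Psi$ a pole, so its derivatives are linearly independent. In this case \eqref{anomaly} vanishes if and only if $o(A_{(k)}B)=0$ for all $k\geq0$; moreover $\Lambda A=\Psi(0)A$. Taken together, these conditions say that $o$ vanishes on $\mf r_q(E,E')$. \qed

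\subsection{Proof of Proposition \ref{prop: depth}}\label{pf: depth}
We may assume that $\Gamma_q\neq\{1\}$ and $n\geq2$.

Let $q$ be smooth. The sections $\cf{a_{(k)}b}_m$, for $a,b\in\vla$ and $k\geq0$, vanish on the component through $q$, and hence on its translates. One of these translates contains some $p_i$, so $\varphi$ descends to the tensor product in which $M_i$ is replaced by $M_i^\ab$. By Lemma \ref{lem: ab}, the sections $\cf{a_{(k)}B}_m$ with $B\in F_n$ vanish on that translate. By equivariance they vanish near $q$.

For the rest of the proof $q$ is singular. We regard $o(C)$ as a linear functional of $m$, so that $o(C)=0$ means that $C$ is null at $q$. By \eqref{depth} and Proposition \ref{prop: anomaly},
\begin{equation}\label{known}
o\big(\mf r_q(F_i,F_j)\big)=0\qquad\text{for }i+j\leq n.
\end{equation}

\begin{lem}\label{lem: values}
Let $A\in F_i$ and $B\in F_j$ with $i+j\leq n$, and suppose that $o(A)=0$ or $o(B)=0$. Let $r<0$. If $q$ is not a node, then $o(A_{(r)}B)=0$. If $q$ is a node, then
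\[
o(A_{(r)}B)=\delta_{r,-1}\,\beta+\sum_{g\in\Gamma_q^0}\sum_{k\geq0}c^r_{g,k}\,o\big((gA)_{(k)}B\big),
\]
with constants $c^r_{g,k}$ independent of $A$ and $B$. Here $\beta=0$ if $o(A)=0$, and $\beta=-\sum_{g\in\Gamma_q^0}o((gA)_{(0)}B)$ if $o(B)=0$.
\end{lem}
\begin{proof}
Restrict both variables in \eqref{decomp} to one branch $\nu$, taking $\nu=+$ at a node. The terms $w_j(x)u_j(y)$ are holomorphic in our trivialization, so we may absorb them into $G$. This gives a formula of the same shape, with a holomorphic $G_\nu$ in place of $G$, the sum taken over those $g$ preserving $\nu$, and $\vartheta(x)/(x-\zeta_\nu(g)y)$ in place of $P_g$. Put $\beta:=G_\nu(0,0)$.

Apply $\Ex$ and set $t=0$. By \eqref{nabla}, the term $G_\nu$ gives $\beta$. By the proof of Lemma \ref{lem: trace}, the kernel \eqref{kappa} gives $\delta_{g,1}/\epsilon$ if $q$ is not a node, and $(1-\zeta_+(g)e^{-\epsilon})^{-1}$ at a node. The coefficient of $\epsilon^{-r-1}$ is then the displayed formula, with no sum unless $q$ is a node.

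To find $\beta$ we use Proposition \ref{prop: two}(c). All the kernel terms vanish at $x=0$, $y\neq0$. So $o(A)=0$ implies $G_\nu(0,y)=0$, and $\beta=0$. If $o(B)=0$, put $y=0$ and let $x\to0$. By \eqref{nabla}, $\nabla^k(\vartheta/t)$ tends to zero unless $q$ is a node and $k=0$, in which case it tends to $1$. This gives the stated value at a node, and $\beta=0$ otherwise.
\end{proof}

The space $F_n$ is spanned by states $B=b_{(-1)}C$ with $b\in\vla$ and $C\in F_{n-1}$. For $a\in\vla$ and $k\geq0$,
\begin{equation}\label{leibniz}
a_{(k)}B=b_{(-1)}(a_{(k)}C)+\sum_{j=0}^k\binom kj(a_{(j)}b)_{(k-1-j)}C.
\end{equation}

Suppose that $q$ is not a node. We need only consider $k=0$ and $a\in\Lambda\vla$. By \eqref{known}, $o(a_{(0)}b)=o(a_{(0)}C)=0$. So Lemma \ref{lem: values} shows that $o$ kills both terms of \eqref{leibniz}.

Suppose that $q$ is a node. Let $\vla^0$ denote the $\Gamma_q^0$-invariants in $\vla$. By the end of \S\ref{pf: anomaly}, $\Lambda\vla\subset(1-h)\vla+\Lambda\vla^0$. Moreover $\Lambda\vla^0=\vla^0$ if some element exchanges the branches, and $\Lambda\vla^0=0$ otherwise. There are therefore two cases.

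\emph{Case 1: $\Lambda\vla^0=\vla^0$, $a\in\vla^0$ and $k=0$.} By \eqref{known}, $o$ vanishes on $(\vla^0)_{(0)}F_{n-1}$. So Lemma \ref{lem: values} applies to $(a_{(0)}b)_{(-1)}C$ and to $b_{(-1)}(a_{(0)}C)$. For both $\beta=0$; for the second this is because $\sum_{g\in\Gamma_q^0}gb\in\vla^0$. Since $a_{(0)}$ is a derivation commuting with $\Gamma^0_q$, the two formulas add up to
\[
o(a_{(0)}B)=\sum_{g\in\Gamma_q^0}\sum_{l\geq0}c^{-1}_{g,l}\;o\big(a_{(0)}((gb)_{(l)}C)\big).
\]
This is zero, as $(gb)_{(l)}C\in F_{n-1}$.

\emph{Case 2: $a\in(1-h)\vla$ and $k\geq0$.} We may take $a,b,C$ to be eigenvectors of $\Gamma_q^0$, with $ha\neq a$. By \eqref{nabla}, $o$ vanishes on $\D F_n$. So skew-symmetry allows us to exchange the two factors of a product inside $o$, up to sign. By \eqref{leibniz}, it then suffices to prove that
\begin{equation}\label{goal}
o\big(Z_{(r)}(a_{(j)}Z')\big)=0\qquad(j\geq0,\ r\in\Z),
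\end{equation}
where $(Z,Z')$ is $(b,C)$ or $(C,b)$.

First let $r\geq0$. If $hZ\neq Z$, then \eqref{goal} is an instance of \eqref{known}. If $hZ=Z$, write
\[
Z_{(r)}(a_{(j)}Z')=a_{(j)}(Z_{(r)}Z')+\sum_{i=0}^r\binom ri(Z_{(i)}a)_{(r+j-i)}Z'.
\]
Each term on the right is a non-negative product whose first factor lies in the image of $1-h$. By \eqref{depth}, the depths of its factors add up to at most $n$. So \eqref{known} applies again.

Now let $r<0$. We have $o(a_{(j)}Z')=0$ by \eqref{known}. As $Z$ is an eigenvector, Lemma \ref{lem: values} expresses the left side of \eqref{goal} through the cases $r\geq0$. This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor: cyclotomic}}\label{pf: cyclotomic}
Take $X=\mathbb P^1$, $\nabla dt=0$ and $\va=\ueva$, and omit the powers of $dt$. Let $S$ consist of $\Gamma\bm z$ and $\infty$, together with $0$ if the origin is marked. In this subsection $M$ is the tensor product of the modules at the finite points. We first replace the condition at infinity in \cite{VY} by a module.

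Let $\mf b\subset\LL_U^\Gamma(\vla)$ and $\mf b_\infty\subset\LL_\infty(\vla)^\Gamma$ be the subalgebras obtained by using only functions that vanish at infinity. By \cite[Lemma 2.3]{VY}, the subalgebra obtained from $\C[t]$ is a complement to each of them. Let $\C v$ be the $\mf b_\infty$-module of level $1/T$ on which the modes of $\vla\cap\ker\varepsilon$ act as zero. Let $M_\infty$ be the induced $\LL_\infty(\vla)^\Gamma$-module. It is smooth, so it is a $\va$-module at $\infty$; we write $Y$ for its fields.

By the Poincar\'e--Birkhoff--Witt theorem, $M_\infty$ is induced from $\mf b$ as an $\LL^\Gamma_U(\vla)$-module. Hence $M\otimes M_\infty$ is induced from the $\mf b$-module $M\otimes v$. So $\varphi\mapsto\psi:=\varphi(\,\cdot\otimes v)$ is a bijection from the $\LL_U^\Gamma(\vla)$-invariant functionals on $M\otimes M_\infty$ to the functionals on $M$ invariant under the little Lie algebra of \cite{VY}.

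We claim that
\begin{equation}\label{decay}
Y(A,t)v\in\varepsilon(A)v+t^{-1}M_\infty[[t^{-1}]]\qquad(A\in\va).
\end{equation}
This holds on $\vla$ by construction. Assume it on $F_n$, and let $a\in\vla\cap\ker\varepsilon$ and $B\in F_n$. Let $\Phi$ be the element $Hv/(x^T-y^T)^K$ whose expansions are $Y(a,x)Y(B,y)v$ and $Y(B,y)Y(a,x)v$. Write $R_\alpha a$ for $\alpha^{\deg a}$ times the image of $a$ under $\alpha\in\Gamma$. Then
\[
G:=\Phi-\sum_{\alpha\in\Gamma}\sum_{k\geq0}\frac{Y((R_\alpha a)_{(k)}B,y)v}{(\alpha x-y)^{k+1}}
\]
has no poles on the lines $\alpha x=y$, so it lies in $M_\infty[[x^{-1},y^{-1}]][x,y]$. Expanding in $y/x$, where $a$ acts first, shows that $G$ contains only negative powers of $x$. Expanding in $x/y$ shows that it contains no positive powers of $y$. Hence
\[
Y(a_{(-1)}B,y)v=G(y,y)+\sum_{\alpha\neq1}\sum_{k\geq0}\frac{Y((R_\alpha a)_{(k)}B,y)v}{((\alpha-1)y)^{k+1}}
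\]
contains only negative powers of $y$. This proves \eqref{decay}.

By \eqref{decay}, the big Lie algebra of \cite{VY} kills $v$. So if $\varphi$ is $\LL_U^\Gamma(\va)$-invariant, then $\psi$ is invariant under that Lie algebra. If the origin is marked, $\Gamma$ acts freely on $U$, and Theorem \ref{thm: main} shows that this happens for every $\LL_U^\Gamma(\vla)$-invariant $\varphi$. This recovers \cite[Theorem 6.2]{VY}.

Now let the origin be unmarked and $T>1$. Suppose that $\psi$ is $\LL^\Gamma_{\bm z}(\ueva)$-invariant. The functions on $U$ vanishing at infinity form their own annihilator under the residue pairing at $\Gamma\bm z$. So for every $A$, the series $\psi(Y_{z_1}(A)m)$ is the expansion of a function regular on $U$. In particular, for $a,b\in\vla$, the rational sections $\cf{a_{(n)}b}_{m\otimes v}$ are regular at the origin. By the smooth case of \S\ref{pf: anomaly}, they vanish for $n\geq0$. Hence $\psi$ factors through $\bigotimes_iM^\ab_{z_i}$.

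Conversely, let $\psi$ be an $\LL^\Gamma_{\bm z}(\vla)$-invariant functional on $\bigotimes_iM_{z_i}^\ab$, and let $\varphi$ be the corresponding functional on $\bigotimes_iM_{z_i}^\ab\otimes M_\infty$. The one-point functions of $a_{(k)}b$, $k\geq0$, vanish, because their expansions at $z_1$ do. By Theorem \ref{thm: main}, $\varphi$ is $\LL_U^\Gamma(\va)$-invariant. Therefore $\psi$ is $\LL^\Gamma_{\bm z}(\ueva)$-invariant. \qed

\end{document}
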